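\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cycle Double Covers via Hamilton-Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischner, H\"aggkvist and Hoffmann-Ostenhof proved that a cubic graph with a well connected Kotzig-frame has a $6$-cycle double cover. We extend this to frames built from arbitrary hamiltonian cubic graphs, under a parity condition which for Kotzig-frames is strictly weaker than being well connected. For a class of frames that includes all those with only one component other than a cycle, we lower $6$ to the optimal value $5$. For Kotzig-frames with at most four such components we remove the connectivity hypothesis.
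\end{abstract}

\noindent
{\bf Keywords:} cubic graph, cycle double cover, frame, Kotzig graph, flow.

\section{Introduction and definitions}

Graphs are finite and may have parallel edges but no loops. A \textit{cycle} is a connected $2$-regular graph, and a graph is \textit{eulerian} if all its degrees are even. Every graph counts as a subdivision of itself. A \textit{$k$-cycle double cover} ($k$-CDC) of a cubic graph is a list of $k$ possibly empty $2$-regular subgraphs, its \textit{members}, which together cover every edge exactly twice. A \textit{Kotzig-coloring} of a cubic graph is a proper $3$-edge-coloring in which any two color classes form a hamilton cycle. A \textit{Kotzig graph} is a cubic graph with such a coloring.

The Cycle Double Cover Conjecture was proved in 2026 by OpenAI \cite{OAI}, and the proof gives an $8$-CDC of every bridgeless graph, see \cite{Oum}. Celmins and Preissmann conjectured that five members always suffice, but to our knowledge no general bound below eight is known. This paper concerns spanning subgraphs that guarantee six or five.

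\begin{definition}
A Hamilton-frame of a cubic graph $G$ is a spanning subgraph $F$ each of whose components has even order and is either a cycle (a C-component) or a subdivision of a hamiltonian cubic graph (a K-component). It is a Kotzig-frame if all these cubic graphs are Kotzig graphs. Contracting the components of $F$ and deleting loops gives an eulerian graph $G_F$. Its vertices are called C-vertices and K-vertices accordingly, and $\tilde K$ denotes the set of K-vertices.
\end{definition}

Let $F$ be a Kotzig-frame. Choose a Kotzig-coloring for every K-component and give each $2$-valent vertex the color of the edge it subdivides. In each C-component, give all vertices one color. An edge of $G_F$ has color $i$ if both its ends in $G$ have color $i$. The frame is \textit{well connected} if, for some such choice, $\tilde K$ lies in a connected subgraph of $G_F$ all of whose edges have the same color.

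Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite[Theorem 5]{FHH} proved that a well connected Kotzig-frame yields a $6$-CDC. This covers the case $|\tilde K|\le2$, and the case in which $\tilde K$ is independent and $G_F-\tilde K$ is connected. Frames with one K-component had been treated in \cite{HM} for Kotzig graphs and in \cite{YZ} for semi-Kotzig graphs, which are also hamiltonian. A $5$-CDC is known to exist for bridgeless cubic graphs of oddness at most four \cite{Hu}, for those with a non-separating $2$-regular subgraph whose contraction has a nowhere-zero $4$-flow \cite{HZZ}, and, by Ulyanov's recent proof of Sabidussi's conjecture \cite{U}, for those with a dominating cycle.

Our hypothesis is expressed in terms of the complement of a $2$-regular subgraph.

\begin{definition}
Let $C$ be a $2$-regular subgraph of a cubic graph $G$. A piece is a component of $G-E(C)$, and its feet are its vertices on $C$. A piece is local if it meets at most one cycle of $C$. A spoke is a non-local piece consisting of one edge.
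\end{definition}

\begin{definition}\label{d:linked}
Let $F$ be a Hamilton-frame of $G$.\\
{\bf (a)} A base of $F$ is a $2$-regular subgraph $C$ consisting of any number of C-components and, for every K-component $L$, one cycle $C_L\subseteq L$ through all $3$-valent vertices of $L$. The subdivided edges of $L$ outside $C_L$ are the ears of $L$. We call $L$ perfect if $C_L$ comes from two color classes of a Kotzig-coloring.\\
{\bf (b)} Two pieces are tied if they contain ears of the same perfect component. Ties generate an equivalence relation on the pieces. A class is a cluster if it contains a piece which is neither local nor a spoke.\\
{\bf (c)} A unit is a cluster or a spoke. A set of units, or of pieces, is eulerian if the edges of $G_F$ lying in it form an eulerian subgraph of $G_F$.\\
{\bf (d)} $F$ is linked if, for some base, there is an eulerian set $\mathcal D$ of units which contains all clusters and has no eulerian subsets except $\emptyset$ and $\mathcal D$.
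\end{definition}

Our main result is the following.

\begin{thm}\label{main}
Every cubic graph with a linked Hamilton-frame has a $6$-cycle double cover.
\end{thm}

A well connected Kotzig-frame has a base with at most one cluster, and this makes it linked (Lemma \ref{l:well}). So Theorem \ref{main} contains the main theorem of \cite{FHH}. It goes further in two ways: any number of clusters is allowed, and the components need not come from Kotzig graphs. Examples at the end of Section 4 show that both extensions are proper.

The next theorem strengthens the conclusion. Here a forest has no parallel edges.

\begin{thm}\label{five}
Let $G$ be a cubic graph with a Hamilton-frame $F$ such that $G_F[\tilde K]$ is a forest and at most two components of $G_F-\tilde K$ are adjacent to more than one K-vertex. Then $G$ has a $5$-cycle double cover.
\end{thm}

\begin{cor}\label{c:five}
A cubic graph with a Hamilton-frame $F$ has a $5$-cycle double cover if $F$ has at most one K-component, or if $\tilde K$ is independent and $G_F-\tilde K$ is connected.
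\end{cor}

This improves the results of \cite{HM,YZ} mentioned above, as well as \cite[Corollary 6(i)]{FHH}. Five is best possible, since the Petersen graph has no $4$-CDC and has a Kotzig-frame consisting of a $9$-cycle and one ear.

The same method characterizes the cycles that are members of a $5$-CDC. For dominating cycles the condition below always holds, and one recovers the result of \cite{U}.

\begin{thm}\label{single}
A cycle $C$ of a cubic graph $G$ is a member of a $5$-cycle double cover if and only if $G-E(C)$ has a proper $3$-edge-coloring.
\end{thm}

\begin{cor}\label{c:odd}
Let $G$ be a $2$-connected cubic graph with a $3$-edge-coloring that is proper at all but at most nine vertices. Then $G$ has a $5$-cycle double cover. This applies in particular if $G$ has a $2$-factor with at most eight odd cycles.
\end{cor}

Finally, we raise the bound $|\tilde K|\le2$ of \cite[Corollary 7]{FHH}.

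\begin{thm}\label{four}
Let $G$ be a $2$-connected cubic graph with a Kotzig-frame $F$. If $|\tilde K|\le4$, or if $G_F$ has no $K_4$-minor, then $G$ has a $6$-cycle double cover.
\end{thm}

We do not prove that every Kotzig-frame yields a $6$-CDC, which would follow from \cite[Conjecture 10]{FHH}, nor that every well connected one yields a $5$-CDC.

In Section 2 we assign a defect to each piece and construct a cover when all defects vanish. Section 3 gives three operations that remove defects, and Section 4 combines them. Section 5 is independent of these and proves Theorem \ref{four}.

\section{Flows and defects}

Let $\F_4=\{0,1,\omega,\omega^2\}$ be the field with four elements and $\F_4^*=\F_4-\{0\}$. Three elements of $\F_4^*$ sum to zero exactly when they are distinct. Put
$$\ip xy=xy^2+x^2y\in\F_2 .$$
This is a nondegenerate symmetric $\F_2$-bilinear form. It equals $1$ exactly when $x$ and $y$ are nonzero and distinct, so $\ip{cx}{cy}=\ip xy$ for $c\ne0$.

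Fix a cubic graph $G$ and a $2$-regular subgraph $C$. For $v\in V(C)$ let $e_v$ be the edge at $v$ outside $C$, and let $f_v$ be either edge of $C$ at $v$. A \textit{flow} is a map $w:E(G)\to\F_4$ with sum zero at every vertex, and hence on every edge cut. For a set $S$ of pieces and a cycle $Z$ of $C$, let $\sigma_w(S,Z)$ be the sum of $w(e_v)$ over the feet $v$ of $S$ on $Z$. We call $S$ \textit{balanced} for $w$ if $\sigma_w(S,Z)=0$ for every $Z$.

Suppose values are given on $E(G)-E(C)$, with sum zero at every vertex outside $C$. Going once around each cycle $Z$ of $C$, we see that they extend to a flow if and only if, for every $Z$, the values on $e_v$, $v\in V(Z)$, sum to zero. Therefore $S$ is balanced if and only if some flow agrees with $w$ on $S$ and vanishes on all other pieces.

The balanced sets form a vector space under symmetric difference, which contains the set of all pieces. Every local piece is balanced, as one sees by adding the flow equations at its vertices outside $C$.

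For $v\in V(C)$ put
$$\beta_w(v)=1+\ip{w(e_v)}{w(f_v)} .$$
This does not depend on the choice of $f_v$, because the two possible values of $w(f_v)$ differ by $w(e_v)$. The \textit{defect} $\delta_w(S)\in\F_2$ of a piece or set of pieces $S$ is the sum of $\beta_w(v)$ over its feet.

\begin{lemma}\label{l:sum}
If a flow $u$ is nowhere zero on the pieces of $S$ and vanishes on all other pieces, then $\delta_u(S)=0$.
\end{lemma}

\begin{proof}
Consider the subgraph formed by the edges of $C$ on which $u$ vanishes. A foot $v$ of $S$ has odd degree in it exactly when $u(f_v)\in\{0,u(e_v)\}$, that is, when $\beta_u(v)=1$. At any other vertex of $C$, the two edges of $C$ have equal values, so the degree is even. The number of vertices of odd degree is even.
\end{proof}

A set $Q$ of one-edge pieces is \textit{even} if it has an even number of feet on every cycle of $C$. A flow is \textit{$Q$-admissible} if the edges outside $C$ on which it vanishes are exactly those of $Q$.

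For $Q=\emptyset$ the next lemma is a form of the criterion in \cite{HO}; see also \cite{HS,HZZ}. The treatment of $Q$ follows \cite{FHH}.

\begin{lemma}\label{l:cover}
Let $Q$ be even, and let $w$ be a $Q$-admissible flow for which every piece outside $Q$ has defect $0$. Then $G$ has a $6$-CDC. If $Q=\emptyset$, then $C$ is a member of a $5$-CDC.
\end{lemma}

\begin{proof}
Each piece outside $Q$ is connected and has an even number of feet with $\beta_w=1$. So it has a subgraph whose vertices of odd degree are exactly these feet. Let $\chi$ be the indicator function of the union of these subgraphs. As feet have degree one in their piece, $\chi(e_v)=\beta_w(v)$ for every foot $v$ of a piece outside $Q$. For $p\in\F_4$ put
\begin{align*}
D_p={}&\{e\in E(C):w(e)=p\}\\
&\cup\{e\notin E(C)\cup Q:\ip{w(e)}p+\chi(e)=1\}.
\end{align*}
The four sets $D_p$ cover $E(C)$ once, miss $Q$, and cover every other edge twice.

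Each $D_p$ is eulerian. At a vertex outside $C$ this holds because both $w$ and $\chi$ sum to zero there. At a foot of $Q$, the two edges of $C$ have the same value. At any other foot $v$, they have values $x$ and $x+z$, where $z=w(e_v)\ne0$. Here $e_v\in D_p$ if and only if $\ip z{p+x}=0$, that is, $p\in\{x,x+z\}$. So $v$ has degree $0$ or $2$ in $D_p$.

If $Q=\emptyset$, take $C$ as the fifth member. In general, since $Q$ is even, we can partition $E(C)$ into sets $A$ and $A'$ so that the set changes exactly at the feet of $Q$. Then $A\cup Q$ and $A'\cup Q$ are eulerian and complete a $6$-CDC.
\end{proof}

\section{Rotating, shifting and switching}

The first operation rests on the parity lemma used by Ulyanov \cite{U}. The lemma is also a case of a theorem of Petrov \cite{P}. We include a proof for completeness.

\begin{lemma}\label{l:parity}
For distinct $i,j\in\{0,\dots,m\}$ let $\gamma_{ij}:\F_4\times\F_4\to\F_2$ be $\F_2$-bilinear, with $\gamma_{ij}(x,y)=\gamma_{ji}(y,x)$. Then there are $x_0,\dots,x_m\in\F_4^*$ such that $\sum_{j\ne i}\gamma_{ij}(x_i,x_j)=0$ for every $i$.
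\end{lemma}

\begin{proof}
Modulo $2$, the number of solutions is
$$\sum_x\prod_i\Bigl(1+\sum_{j\ne i}\gamma_{ij}(x_i,x_j)\Bigr)
=\sum_{I,\pi}\ \sum_x\ \prod_{i\in I}\gamma_{i\pi(i)}(x_i,x_{\pi(i)}).$$
Here $x$ runs over $(\F_4^*)^{m+1}$, $I$ over the subsets of $\{0,\dots,m\}$, and $\pi$ over the maps $I\to\{0,\dots,m\}$ without fixed points.

A product that is $\F_2$-linear in some $x_i$ has sum zero, since $1+\omega+\omega^2=0$. This occurs whenever $I\not\subseteq\pi(I)$. In the remaining terms $\pi$ is a permutation of $I$, and the terms of $\pi$ and $\pi^{-1}$ cancel unless $\pi=\pi^{-1}$. If $\pi=\pi^{-1}$ and $I\ne\emptyset$, every factor occurs twice. As $\gamma_{ij}^2=\gamma_{ij}$, the product is then again linear in $x_i$ for $i\in I$. Only $I=\emptyset$ is left, and it contributes the odd number $3^{m+1}$.
\end{proof}

In \cite{U} this lemma is applied to the vertices along one Euler tour. We apply it to balanced sets, which may meet many cycles of $C$.

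\begin{lemma}[Rotating]\label{l:rotate}
Let $w$ be $Q$-admissible, and let the pieces outside $Q$ be partitioned into balanced sets $S_0,\dots,S_m$, where $S_0$ may be empty. Then there are $x_0=1$, $x_1,\dots,x_m\in\F_4^*$ and a $Q$-admissible flow $w'$ such that, for every $i$, we have $w'=x_iw$ on $S_i$ and $\delta_{w'}(S_i)=0$.
\end{lemma}

\begin{proof}
Let $u_i$ be a flow that agrees with $w$ on $S_i$ and vanishes on all other pieces. For $i\ne j$ put
$$\gamma_{ij}(x,y)=\sum_{v\text{ foot of }S_i}\ip{x\,u_i(e_v)}{y\,u_j(f_v)} .$$
Let $x,y\ne0$ and $u=xu_i+yu_j$. By Lemma \ref{l:sum},
$$\delta_u(S_i)=\delta_{xu_i}(S_i)+\gamma_{ij}(x,y)=\gamma_{ij}(x,y),$$
and likewise $\delta_u(S_j)=\gamma_{ji}(y,x)$. The same lemma gives $\delta_u(S_i\cup S_j)=0$. Hence $\gamma_{ij}(x,y)=\gamma_{ji}(y,x)$.

Choose $x_0,\dots,x_m$ by Lemma \ref{l:parity}. A common nonzero factor does not change the values $\gamma_{ij}(x_i,x_j)$, so we may assume $x_0=1$. For $w'=\sum_ix_iu_i$ the computation above gives $\delta_{w'}(S_i)=\sum_{j\ne i}\gamma_{ij}(x_i,x_j)=0$.
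\end{proof}

\begin{lemma}[Shifting]\label{l:shift}
Let $w$ be a flow and let $A_1,\dots,A_r$ be disjoint sets of pieces. Suppose every balanced union of some of the $A_i$ has defect $0$. Then $w$ can be changed on $E(C)$ to a flow for which every $A_i$ has defect $0$.
\end{lemma}

\begin{proof}
Add a constant $c_Z\in\F_4$ along each cycle $Z$ of $C$. The constants have to satisfy the $\F_2$-linear system
$$\sum_Z\ip{\sigma_w(A_i,Z)}{c_Z}=\delta_w(A_i),\qquad i=1,\dots,r.$$
Since the form is nondegenerate, a sum of left-hand sides vanishes identically exactly when the corresponding union is balanced. The right-hand sides then sum to zero by hypothesis. So the system is solvable.
\end{proof}

For the rest of this section, $C$ is a base of a Hamilton-frame $F$. A flow is \textit{standard} if it equals $1$ on $E(G)-E(F)$ and takes values in $\{\omega,\omega^2\}$ on $E(F)-E(C)$.

\begin{lemma}\label{l:standard}
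There is a standard flow. For such a flow, a set of pieces is balanced if and only if it is eulerian.
\end{lemma}

\begin{proof}
Put $1$ on the edges outside $F$. Alternate $\omega$ and $\omega^2$ along every ear and along every C-component outside $C$. The sum at each vertex outside $C$ is then zero. In this assignment, and in any standard flow, the values at the two ends of an ear with $r$ inner vertices sum to $r$ modulo $2$.

Let $S$ be a set of pieces, and let $Z$ be a cycle of $C$ lying in the component $L$ of $F$. By the above, $\sigma(S,Z)$ is the parity of the number of $2$-valent vertices of $L$ that belong to pieces of $S$. This is the parity of the number of edges of $G_F$ at $L$ that lie in $S$. At a C-component outside $C$, all or none of the incident edges lie in $S$, so their number is even anyway. Thus all $\sigma(S,Z)$ vanish exactly when $S$ is eulerian. Since $G_F$ is eulerian, this holds for the set of all pieces, so the assignment extends to a flow.
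\end{proof}

The pieces that lie in no unit are local, and hence balanced. It follows that \textit{the set of all units is eulerian}.

The third operation is the only step in the proof of Theorem \ref{main} that uses Kotzig-colorings.

\begin{lemma}[Switching]\label{l:switch}
Let $L$ be a perfect component. Let $w$ be a flow with values in $\{\omega,\omega^2\}$ on the ears of $L$, and in $\{0,1\}$ on the edges outside $F$ incident with $L$. If $B$ and $B'$ are distinct pieces containing ears of $L$, then adding $1$ along a suitable eulerian subgraph of $L$ changes the defects of $B$ and $B'$ and of no other piece.
\end{lemma}

\begin{proof}
Adding $1$ on edges of $L$ preserves the hypotheses on $w$. Name the colors of the Kotzig-coloring so that the ears have color $1$, and let $H_{ij}$ be the cycle of $L$ with colors $i$ and $j$. Thus $C_L=H_{23}$.

The set $I=\{e\in E(L):\ip{w(e)}1=1\}$ contains all ears. It is eulerian, because $\ip{w(e)}1=0$ on the edges outside $F$ incident with $L$. Its symmetric difference with $H_{12}$ is therefore an eulerian subgraph of $C_L$. Hence $I$ is $H_{12}$ or $H_{13}$, and by symmetry we may assume $I=H_{12}$.

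Let $P$ be a subdivided edge of color $3$. Both its ends lie on $H_{12}$, so $P$ and a path of $H_{12}$ form a cycle. Let $\chi$ be its indicator function. Replacing $w$ by $w+\chi$ leaves $I$ unchanged and changes $\beta_w(v)$ by
$$\chi(f_v)\ip{w(e_v)}1+\chi(e_v)\ip1{w(f_v)} .$$
This is $0$ unless $v$ is a $3$-valent vertex of $L$. For such a vertex choose $f_v$ of color $3$. Then $e_v\in I$ and $f_v\notin I$, so the change is $\chi(f_v)$. Thus $\beta_w$ changes exactly at the two ends of $P$.

The cycle $H_{13}$ contains every ear. Follow it from an ear in $B$ to an ear in $B'$, and apply the operation to each subdivided edge of color $3$ on the way. The changes at the two ends of each intermediate ear cancel.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let the base $C$ and the set $\mathcal D$ be as in Definition \ref{d:linked}(d). Suppose a local piece has more than one edge but contains no ear. Its vertices outside $C$ form whole C-components, and we add these to $C$. The piece falls into single edges, while the other pieces and their feet are unchanged, so $\mathcal D$ keeps its properties. We may therefore assume that no such piece exists.

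Let $S_0$ be the set of pieces in the units of $\mathcal D$. Let $Q$ be the set of one-edge pieces that lie neither in $F$ nor in $S_0$. Each remaining piece is local and contains an ear; call these pieces \textit{free}.

Let $\mathcal P$ be the set of perfect components that have an ear in a cluster. A piece meeting a K-component $L$ has a foot on $C_L$, so a free piece meets only the K-component to which its ears belong. That component is not in $\mathcal P$, since otherwise the piece would belong to a cluster. Hence
\begin{equation}\tag{$*$}
\text{no free piece meets a component in }\mathcal P.
\end{equation}

Take a standard flow. The set $S_0$ is balanced by Lemma \ref{l:standard}, and each free piece is balanced because it is local. Hence $Q$ is balanced. As its edges have value $1$, $Q$ is even. Moreover, there is a $Q$-admissible flow that agrees with the standard flow on all pieces outside $Q$.

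Apply Lemma \ref{l:rotate} to the partition consisting of $S_0$ and the individual free pieces. We obtain a $Q$-admissible flow $w$ which still has the standard values on $S_0$, and for which $S_0$ and every free piece have defect $0$.

Next let $A_1,\dots,A_r$ be the units of $\mathcal D$ and the individual free pieces. In a balanced union of these sets, the units form a balanced set on their own. By Lemma \ref{l:standard} and the choice of $\mathcal D$, the union contains all units of $\mathcal D$ or none, so it has defect $0$. By Lemma \ref{l:shift} we may now assume that every free piece, every spoke in $\mathcal D$ and every cluster has defect $0$.

Each cluster thus contains an even number of pieces of defect $1$. By $(*)$, the hypotheses of Lemma \ref{l:switch} hold for every $L\in\mathcal P$. Switching preserves these hypotheses and keeps the flow $Q$-admissible. Any two pieces of a cluster are joined by a sequence of ties through components in $\mathcal P$, and switching along such a sequence changes the defects of these two pieces only. So we can remove the remaining defects in pairs. Lemma \ref{l:cover} gives a $6$-CDC.
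\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Choose a base $C$ without C-components, and put $Q=\emptyset$. Call a component of $G_F-\tilde K$ \textit{exceptional} if it is adjacent to more than one K-vertex. Each exceptional component lies, together with its incident edges, in a single piece. Let $\mathcal A$ be the set of these pieces, so that $|\mathcal A|\le2$. Let $N$ be the set of non-local pieces. For a $Q$-admissible flow $w$, let $Y_w$ be the space of balanced subsets of $N$. Note that $N\in Y_w$.

We claim that $|Y_w|\le4$. It suffices to show that a set $S\in Y_w$ disjoint from $\mathcal A$ is empty. Let $u$ be a flow that agrees with $w$ on $S$ and vanishes on all other pieces. Each edge $e$ of the forest $G_F[\tilde K]$ becomes a cut edge when the exceptional components are deleted from $G_F$. Thus $e$ belongs to an edge cut of $G$ whose other edges lie in pieces of $\mathcal A$. It follows that $u(e)=0$, so $e$ lies in no piece of $S$. A piece that contains no such edge and no exceptional component meets at most one K-component, and is therefore local. Hence $S=\emptyset$, and the claim holds.

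Now let $w$ be a standard flow. If $|Y_w|\le2$, put $S_0=N$. Otherwise $Y_w=\{\emptyset,S_0,S_1,N\}$ for a partition $S_0,S_1$ of $N$. Add the individual local pieces as further parts, and let $w'$ be given by Lemma \ref{l:rotate}.

Then $Y_{w'}=Y_w$. In the first case this is because $w'=w$ on $N$. In the second case $S_0$ and $S_1$ remain balanced, and the claim applies to $w'$. So every set that is balanced for $w'$ is a union of parts and has defect $0$. Lemma \ref{l:shift}, applied to the individual pieces, and Lemma \ref{l:cover} finish the proof.
\end{proof}

Corollary \ref{c:five} is a special case of Theorem \ref{five}.

\begin{proof}[Proof of Theorem \ref{single}]
Take a proper edge-coloring of $G-E(C)$ with colors in $\F_4^*$. The colors sum to zero at each vertex outside $C$. Adding these equations shows that the colors of the edges $e_v$, $v\in V(C)$, also sum to zero. So the coloring extends to a flow. All pieces are local, so Lemma \ref{l:rotate} applies with $Q=\emptyset$ and the individual pieces as parts. Lemma \ref{l:cover} gives the cover.

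Conversely, index the other four members of a $5$-CDC containing $C$ by $\F_4$. Give each edge the sum of the indices of those among them that contain it. This flow is nowhere zero outside $C$, and so it colors $G-E(C)$ properly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:odd}]
Use colors in $\F_4^*$, and call a vertex \textit{bad} if the colors at it do not sum to zero. We use induction on $|V(G)|$. If $G$ has no $2$-edge-cut, then it has two vertices or is $3$-connected. Any nine vertices of a $3$-connected cubic graph lie on a cycle \cite{HMPT}. So some cycle contains all bad vertices, and Theorem \ref{single} applies.

Otherwise take a $2$-edge-cut. Complete each side to a $2$-connected cubic graph by one new edge, colored like one of the cut edges. This creates at most one bad vertex on that side, and only if the cut edges have different colors. In that case the opposite side contained a bad vertex. So both graphs have a $5$-CDC by induction. Number the members so that the new edges lie in the first two, and join corresponding members across the cut.

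For the last assertion, color the edges outside the $2$-factor with $1$ and alternate $\omega,\omega^2$ on its cycles, leaving one bad vertex on each odd cycle.
\end{proof}

It remains to compare Theorem \ref{main} with the theorem of \cite{FHH}.

\begin{lemma}\label{l:well}
Every well connected Kotzig-frame is linked.
\end{lemma}

\begin{proof}
Let $H$ be a connected subgraph of $G_F$ containing $\tilde K$, all of whose edges have color $1$. Let $C$ consist of the cycles with colors $2$ and $3$ in the K-components, together with the C-components not in $H$. Then every K-component is perfect.

A piece with more than one edge contains an ear or a C-component of $H$. Each end of an edge of $H$ lies on an ear or on such a C-component. As $H$ is connected, all pieces with more than one edge are equivalent, so there is at most one cluster. If there is none, take $\mathcal D=\emptyset$. Otherwise partition the eulerian set of all units into minimal nonempty eulerian sets, and let $\mathcal D$ be the one containing the cluster.
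\end{proof}

The converse fails. For even $n\ge4$, let $L_1,\dots,L_n$ each consist of two vertices joined by three paths, whose sets of inner vertices are $\{a_i\}$, $\{b_i\}$ and $\{c_i,c_i'\}$. Add the edges $a_ib_{i+1}$, $c_ic_{i+n/2}$ and $c'_ic'_{i+n/2}$, with indices modulo $n$. A connected subgraph of $G_F$ of one color has at most two vertices, so this Kotzig-frame is not well connected. Taking the paths through the $a_i$ as ears gives $n$ clusters, whose edges in $G_F$ form a cycle. So the frame is linked.

Theorems \ref{main} and \ref{five} also apply to graphs with no Kotzig-frame at all. Let $P$ be the Petersen graph and $v\in V(P)$, and obtain $G$ from the cube by replacing each vertex with a copy of $P-v$. Any two edges at $v$ lie on a $9$-cycle of $P$. So a hamilton cycle of the cube extends to a cycle of $G$ missing one vertex of each copy. Joining each missed vertex to two of its neighbors in its copy gives a connected, and hence linked, Hamilton-frame.

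Suppose $G$ had a Kotzig-frame. Each copy $X$ has odd order, so some component $L$ uses an edge leaving $X$. Any such $L$ has a $3$-valent vertex in $X$. Otherwise $L\cap X$ would be a path forming with $v$ a cycle of $P$, of length between $5$ and $9$. The rest of $X$ would then contain a component of order at most four, contrary to the girth of $P$.

Thus $L$ has $3$-valent vertices both inside and outside $X$, and each of its three bicolored cycles uses two of the three edges leaving $X$. These edges therefore all lie in $L$ and have distinct colors. As this holds for every copy, the cube inherits a Kotzig-coloring. Regard its color classes as bijections $\pi_1,\pi_2,\pi_3$ between the two sides of the bipartition. Then $\pi_1^{-1}\pi_2$, $\pi_2^{-1}\pi_3$ and $\pi_3^{-1}\pi_1$ are $4$-cycles. This is impossible, since three odd permutations cannot have the identity as their product.

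\section{Reducing $3$-row graphs}

We recall some terminology from \cite{FHH}. A \textit{$3$-row graph} is a graph $R$ whose vertex set is partitioned into independent triples, called \textit{columns}. Identifying each column to a vertex gives a graph $R_C$, which we always assume to be eulerian. An \textit{amiable coloring} consists of maps $f:V(R)\to\F_4^*$ and $g:E(R)\to\F_4^*$ such that $f$ is injective on each column, $g(xy)\notin\{f(x),f(y)\}$ for each edge $xy$, and each edge color occurs an even number of times at each column. Since $R_C$ is eulerian, the last condition says that $g$ sums to zero at each column.

A Kotzig-frame $F$, colored as in Section 1, defines a $3$-row graph with $R_C=G_F$. Each component gives a column, whose three vertices represent its $2$-valent vertices of the three colors, and the edges are those of $G_F$. By \cite[Theorem 15]{FHH}, $G$ has a $6$-CDC if this graph has an amiable coloring. The column of a C-component has at most one non-isolated vertex. So Theorem \ref{four} follows from the next result, which settles two cases of \cite[Conjecture 10]{FHH}.

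\begin{thm}
A $3$-row graph $R$ with $R_C$ eulerian has an amiable coloring if\\
(i) at most four columns have more than one non-isolated vertex, or\\
(ii) $R_C$ has no $K_4$-minor.
\end{thm}

\begin{proof}
The edges between two adjacent columns form a \textit{bundle}, whose \textit{value} is the sum of their colors. If both ends of an edge have color $a$, its two permitted colors differ by $a$. We give five reductions. Each replaces $R$ by a smaller $3$-row graph, again with $R_C$ eulerian, from any amiable coloring of which we recover one of $R$.

{\bf (a)} \textit{Two edges of $R$ are parallel.} Delete both. Afterwards give them the same permitted color.

{\bf (b)} \textit{A bundle contains two disjoint edges.} Delete the bundle and identify its two columns so that the ends of each of these edges coincide. Afterwards let both columns inherit $f$. The two edges can be changed independently by two distinct nonzero elements, so the bundle can take any value. Choose the value that makes the sum at one column zero. The sum at the other is then zero as well.

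{\bf (c)} \textit{A column has exactly one non-isolated vertex $v$.} Take an edge $vx$, delete its bundle, and identify the two columns so that $v$ and $x$ coincide. Afterwards give the deleted edges any permitted colors. As $v$ has even degree, the sum at $v$ lies in $\{0,f(v)\}$. Recoloring $vx$ if necessary makes the sums at both columns zero.

Suppose (a) and (b) do not apply. Then every bundle is a star with at most three edges. Once $f$ is fixed, the following values are available.
\begin{itemize}
\item An odd bundle containing the edge $xy$ can take every value outside $\{0,f(x),f(y)\}$. For a single edge this is the definition. Three edges at a center of color $a$ have sum outside $\{0,a\}$, and one of them can be changed by $a$.
\item For a bundle with two edges, call its center and the unused vertex of the other column its \textit{ports}. Let $a$ be the color of the center. If the ports have equal colors, the value is $a$. Otherwise one of the edges can be changed by $a$, and both $0$ and $a$ are available.
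\end{itemize}

{\bf (d)} \textit{A column $V$ has at most two bundles.} Observe that any two conditions $f(v)\ne c$ and $f(v')\ne c'$, where $v,v'\in V$ may coincide, can be met by a coloring of $V$. If $V$ has no odd bundle, delete it. Afterwards color it so that each of its bundles has differently colored ports, and use the value $0$. If $V$ has two odd bundles, choose edges $xv$ and $yv'$ in them, with $v,v'\in V$, and replace $V$ by an edge $xy$. If this edge receives color $c$, choose $f(v),f(v')\ne c$ and give both bundles the value $c$.

{\bf (e)} \textit{A column $V$ has exactly three bundles, two of them odd.} Choose $xv$ and $yv'$ as in (d). Let $v''\in V$ and $z$ be the ports of the even bundle.

If $v,v',v''$ are not all distinct, proceed as in (d). The conditions $f(v),f(v')\ne c$ leave at least two possibilities for $f(v'')$. So we can ensure $f(v'')\ne f(z)$ and give the even bundle the value $0$.

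If they are distinct, replace $V$ by edges $xz$ and $yz$, and let $c$ and $c'$ be the colors these receive. If $c=c'$, put $f(v'')=c$, which differs from $f(z)$. If $c\ne c'$, put $f(v)=c'$, $f(v')=c$ and $f(v'')=c+c'$, which equals $f(z)$. In both cases the three bundles can take the values $c$, $c'$ and $c+c'$, as required.

\medskip
Case (ii) now follows by induction. Reductions (a), (b) and (d) replace $R_C$ by a minor, and every nonempty graph without a $K_4$-minor has a vertex with at most two neighbors.

In case (i), use (c) and delete columns without edges until at most four columns remain. Then apply the reductions as long as possible. If anything is left, it consists of four columns, any two of which are joined by a bundle with two edges.

Form a graph $\Gamma$ on the ports by joining the two ports of each bundle and any two ports in the same column. A port of $r$ bundles has degree at most $r+(3-r)=3$, and $\Gamma$ is connected. By Brooks' theorem, $\Gamma$ is $3$-colorable or is $K_4$. In the first case extend a proper $3$-coloring to $f$ and give all bundles the value $0$. In the second case each column has one port. Color three ports $1$ and the fourth $\omega$, and extend this to $f$. Give the three bundles among the first three columns the value $1$ and the others the value $0$. In both cases the coloring is amiable.
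\end{proof}

\end{document}
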